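# An Exact Bound on the Condensate Anomalous Dimension of Gauge Theories on a Spacetime Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walking Technicolour calls for a chiral condensate anomalous dimension $\gamma\ge1$. A finite size scaling study with Wilson fermions found $0.05\le\gamma\le0.25$ in Minimal Walking Technicolour, and left open whether other gauge groups or representations reach the required value. We prove that if the massless Wilson theory is infrared conformal, then $\gamma<1$. This holds for any SU($N$) gauge group and any representation, with an even number of flavours (any number if the representation is real). The proof rests on an exact, volume-independent bound on the non-singlet scalar susceptibility, combined with the additive renormalisation of the mass. A second inequality shows, at finite $N$, that a specific four-fermion operator has dimension at most $6-2\gamma$. Under the assumptions of the conformal bootstrap studies, it lowers their bound on $\gamma$ from about $1.3$ to $1$.

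**Keywords:** Strongly Interacting BSM dynamics, Conformal Window, Lattice Gauge Theory

## 1. Introduction

A new strong interaction could break the Electroweak symmetry without an elementary scalar. To produce realistic quark masses without large flavour changing neutral currents, it should be close to an infrared (IR) fixed point at which the chiral condensate has a large anomalous dimension $\gamma$ (Holdom 1985; Yamawaki *et al.* 1986). How large $\gamma$ can be is therefore a central question for these models.

Numerically, the question has been addressed one theory at a time. For Minimal Walking Technicolour, the SU(2) theory with two adjoint Dirac flavours, Lucini (2009) obtained $0.05\le\gamma\le0.25$ from finite size scaling at one lattice coupling. Later determinations include $0.371(20)$ (Patella 2012), $0.20(3)$ (Rantaharju *et al.* 2016) and $0.291(9)$ (Athenodorou *et al.* 2024). Lucini concluded that the theory appears to miss the phenomenological range $\gamma\ge1$. He asked whether other representations or larger $N$ do better, pointing to the symmetric representation with $N>3$.

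Analytically, unitarity gives $\gamma\le2$ (Mack 1977). The stronger bound $\gamma\le1$ has long been conjectured from Schwinger–Dyson equations (Appelquist *et al.* 1988; Cohen & Georgi 1989). It is also suggested by large-$N$ factorisation, which makes four-fermion operators marginal at $\gamma=1$ (Kaplan *et al.* 2009; see Rong *et al.* 2026 for recent work on such operators). At finite $N$, the best controlled bounds known to us come from the numerical conformal bootstrap, and assume that the fixed point can be reached on the lattice without extra tuning. Iha *et al.* (2016) found $\gamma\le1.29$ for twelve staggered flavours. Nakayama (2016) found $\gamma<1.31$ for eight Wilson flavours, and estimated that refining the numerics would not bring this down to one.

In this article we prove that $\gamma<1$ for IR conformal theories of Wilson fermions with a non-negative fermion determinant. We also obtain $\gamma\le1$ under the assumptions of the bootstrap studies. The additional input is the positivity of the path integral measure, which the bootstrap does not use. We do not narrow the numerical interval for Minimal Walking Technicolour. Rather, we prove the conclusion that was drawn from it, and extend that conclusion to all $N$ and all representations.

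Our arguments have several antecedents. Inequalities from a positive measure go back to Weingarten (1983), and were applied to four-quark masses by Espriu *et al.* (1984). Positivity and Hermiticity also constrain the signs of the constants of Wilson chiral perturbation theory (Hansen & Sharpe 2012; Kieburg *et al.* 2012). Written for the exponent $\nu=1/(1+\gamma)$, our bound has the form of the inequality $\nu\ge2/d$ for quenched disorder (Harris 1974; Chayes *et al.* 1986), although that result does not apply to dynamical gauge fields. Finally, averaging a second derivative of the free energy over a coupling is a familiar device in spin glasses (Ghirlanda & Guerra 1998).

## 2. Infrared conformal behaviour and meson susceptibilities

Consider $N_f$ massless Dirac fermions in a representation $R$ of dimension $d_R$ and index $T_R$. At an IR fixed point, the non-singlet densities $S=\bar\psi_1\psi_2$ and $P=\bar\psi_1\gamma_5\psi_2$ have scaling dimension
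$$
\Delta=3-\gamma ,
$$
so their correlators $C_S(x)$ and $C_P(x)$ decay as $|x|^{-2\Delta}$. A small fermion mass $m_q$ generates a spectrum proportional to $m_q^{1/(1+\gamma)}$, which is how finite size scaling measures $\gamma$ (Lucini 2009; Del Debbio & Zwicky 2010).

Unlike in a QCD-like theory, chiral symmetry is unbroken at the fixed point, and the two correlators coincide up to normalisation. Indeed, their difference is a correlator of two densities of equal chirality. The anomaly-free discrete axial rotation multiplies it by $\exp(\pm2\pi i/(T_RN_f))$, so it vanishes whenever $T_RN_f>1$.

The scalar susceptibility in a box of side $L$ therefore contains a positive long-distance term
$$
\chi_S\sim\int^{L}\frac{d^4x}{|x|^{6-2\gamma}} .
$$
This term is finite for $\gamma<1$. It grows as $\log L$ for $\gamma=1$ and as $L^{2\gamma-2}$ for $\gamma>1$. We shall show that such growth is impossible along the massless line of Wilson fermions.

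## 3. Wilson Fermions on a Spacetime Lattice

We work in lattice units with $V=N_tL^3$ sites, where $L\ge2$ and $N_t$ is even. Fermions are antiperiodic in time, and all other boundary conditions are periodic. The gauge action is $\beta E$, with
$$
E=\sum_{x,\,\mu>\nu}\Big(1-\frac1N\,{\rm Re\,Tr}\,U_{\mu\nu}(x)\Big),\qquad 0\le E\le12V,\qquad \int dU\,E=6V, \tag{1}
$$
where $dU$ is the normalised Haar measure. The Wilson operator with bare mass $m$ is
$$
M=m+4-\sum_\mu H_\mu,\qquad
H_\mu(x,y)=\frac{1-\gamma_\mu}{2}U^R_\mu(x)\,\delta_{y,x+\hat\mu}+\frac{1+\gamma_\mu}{2}U^{R\dagger}_\mu(y)\,\delta_{y,x-\hat\mu}.
$$
It is a matrix of order $4d_RV$. Each $H_\mu$ is unitary, so $\|M\|\le|m|+8$. Since $\gamma_5M\gamma_5=M^\dagger$, the determinant is real. The partition function is
$$
Z(\beta,m)=\int dU\,e^{-\beta E}(\det M)^{N_f}.
$$

We take $N_f$ even, or $R$ real. In both cases
$$
(\det M)^{N_f}=f^k,\qquad k\ge2\ \text{even}, \tag{2}
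$$
with $f$ a real-valued polynomial in $m$ and in the links. For even $N_f$ we set $f=\det M$ and $k=N_f$. For real $R$ the eigenvalues of $\gamma_5M$ are doubly degenerate, so $\det M\ge0$. We then take $k=2N_f$ and $f={\rm Pf}(\mathcal CM)$, with $\mathcal C$ the charge conjugation matrix. If $N_f=1$, the two flavours in $S$ and $P$ are the two Majorana components.

For every real $m$, the boundary conditions ensure that $f\ne0$ at $U=1$. As $f$ is analytic on a connected manifold, its zeros have Haar measure zero, and $Z>0$.

The correlators and the susceptibility are
$$
C_P(x)=\big\langle{\rm tr}\,M^{-1}(x,0)\,M^{-1}(x,0)^\dagger\big\rangle\ge0,\qquad
C_S(x)=-\big\langle{\rm tr}\,M^{-1}(x,0)\,M^{-1}(0,x)\big\rangle,
$$
$$
\chi_S=\sum_xC_S(x)=-\frac1V\big\langle{\rm Tr}\,M^{-2}\big\rangle . \tag{3}
$$

The Wilson term breaks chiral symmetry, so the massless theory lies on a line $m=m_c(\beta)$. We say that the theory is **IR conformal with anomalous dimension $\gamma=3-\Delta$** if the following conditions hold on some open interval of $\beta>0$. Conditions (ii)–(iv) refer to $m=m_c(\beta)$ and to large lattices of fixed shape, with $|x|$ the distance on the torus. Their constants may depend on $\beta$ in any way.

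(i) The function $m_c(\beta)$ is twice continuously differentiable and is not constant.

(ii) There are $c,\epsilon,x_0>0$ such that $C_P(x)\ge c|x|^{-2\Delta}$ for $x_0\le|x|\le\epsilon L$.

(iii) Chiral symmetry is restored at large distance. That is, there are $\rho>0$ and a function $\eta$ vanishing at infinity, both independent of $L$, such that for $|x|\ge x_0$
$$
|C_S(x)-\rho\,C_P(x)|\le\eta(|x|)\,|x|^{-2\Delta}.
$$

(iv) For each fixed $x$, $C_S(x)$ stays bounded as $L\to\infty$.

These conditions belong to the standard picture on which finite size scaling determinations of $\gamma$ rely. When the mass is the only relevant coupling, a smooth line of bare theories flows to one chirally symmetric fixed point. The constant $\rho$ is the square of the finite ratio $Z_P/Z_S$ of renormalisation factors (Bochicchio *et al.* 1985). The dependence of $m_c$ on $\beta$ is the additive mass renormalisation. It appears already at one loop (Follana & Panagopoulos 2000), and has been mapped out in Minimal Walking Technicolour (Catterall *et al.* 2008; Hietanen *et al.* 2009).

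## The emerging bound

### An exact inequality

Our first result uses none of the conditions (i)–(iv). Let $I=[m_0-\ell,m_0+\ell]$, and let $\beta=b(m)\ge0$ be any twice continuously differentiable curve over $I$. Define
$$
\varphi(m)=\frac1\ell\cos^2\frac{\pi(m-m_0)}{2\ell},\qquad \bar m=|m_0|+\ell+8 .
$$
We claim that, *in every volume*,
$$
\int_I dm\,\varphi(m)\,\chi_S\big(b(m),m\big)\le K, \tag{4}
$$
where
$$
K=\frac{\pi^2}{\ell^2}\left[\frac{6\max b}{N_f}+4d_R\log\frac{e\bar m}{\ell}\right]+\frac{12\max|b''|}{N_f}
$$
does not depend on $V$.

To prove this, let $p(m)=V^{-1}\log Z(b(m),m)$, and let primes denote derivatives along the curve. Away from the zeros of $f$, write the weight as $w=e^{-bE}f^k=e^{u}$. Then
$$
u'=-b'E+N_f\,{\rm Tr}\,M^{-1},\qquad u''=-b''E-N_f\,{\rm Tr}\,M^{-2},
$$
and both are real. Because $k\ge2$, the products $wu'$, $wu'^2$ and $wu''$ extend continuously to $f=0$. We may therefore differentiate under the integral, and $\chi_S$ is continuous in $m$. Using (3),
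$$
Vp''=\langle u''\rangle+\langle u'^2\rangle-\langle u'\rangle^2
=N_fV\chi_S-b''\langle E\rangle+{\rm Var}(u').
$$
The measure is positive, so the variance is non-negative. With (1), this gives
$$
N_f\,\chi_S\le p''+12|b''| . \tag{5}
$$

It remains to bound the average of $p''$. Set
$$
q(m)=4d_RN_f\log\bar m-p(m).
$$
Since $bE\ge0$ and $\|M\|\le\bar m$, we have $q\ge0$. In the other direction, Jensen's inequality for the Haar measure gives
$$
p(m)\ge-6\,b(m)+\frac{N_f}{V}\int dU\sum_{j=1}^{4d_RV}\log|m+z_j(U)|,
$$
where the $z_j$ are the eigenvalues of $M$ at $m=0$. For any complex $z$,
$$
\int_I dm\,\log|m+z|\ \ge\ \int_{-\ell}^{\ell}dt\,\log|t|=2\ell\log\frac{\ell}{e},
$$
because the integral is smallest when $-z$ is the midpoint of $I$. The logarithms are bounded above, so the order of integration can be exchanged, and
$$
\int_I dm\,q\le2\ell\left[6\max b+4d_RN_f\log\frac{e\bar m}{\ell}\right]. \tag{6}
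$$

Now $\varphi$ and $\varphi'$ vanish at the ends of $I$, and $|\varphi''|\le\pi^2/(2\ell^3)$. Integrating by parts twice,
$$
\int_I dm\,\varphi\,p''=-\int_I dm\,\varphi''q\le\frac{\pi^2}{2\ell^3}\int_I dm\,q . \tag{7}
$$
Since $\varphi\ge0$ and $\int_I\varphi\,dm=1$, equations (5)–(7) give (4).

Improved gauge actions, and clover terms or stout smearing with fixed coefficients, change only the constant $K$.

### The anomalous dimension

We now show that *an IR conformal theory, in the sense of (i)–(iv), has*
$$
\boxed{\ \gamma<1\ } \tag{8}
$$
Suppose instead that $\gamma\ge1$, so that $\Delta\le2$.

The first step is to show that $\chi_S\to+\infty$ at each point of the massless line. Fix $\beta$ and let $s_L=\sum_{x\ne0}|x|^{-2\Delta}$. This sum grows as $L^{4-2\Delta}$ for $\Delta<2$ and as $\log L$ for $\Delta=2$. Hence there is $\theta>0$, depending only on $\epsilon$, $\Delta$ and the shape of the lattice, such that for any fixed $x_1\ge x_0$ and all sufficiently large $L$
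$$
\sum_{x_1\le|x|\le\epsilon L}|x|^{-2\Delta}\ge\theta\,s_L .
$$
Choose $x_1$ so that $\eta(t)\le\rho c\theta/2$ for $t\ge x_1$. By (iv), the sites with $|x|<x_1$ contribute at least $-B$ to $\chi_S$, with $B$ independent of $L$. On the remaining sites we use (iii), then $C_P\ge0$ and (ii):
$$
\chi_S\ \ge\ -B+\rho\sum_{|x|\ge x_1}C_P(x)-\frac{\rho c\theta}{2}\,s_L\ \ge\ -B+\frac{\rho c\theta}{2}\,s_L\ \longrightarrow\ +\infty . \tag{9}
$$

The second step is to compare this with (4). By (i), there is an interval on which $dm_c/d\beta\ne0$. There the massless line can be written as $\beta=b(m)$, with $b$ twice continuously differentiable on a closed interval $I_0$. Write $\chi_L(m)$ for the susceptibility on this curve at size $L$.

The divergence (9) has not been assumed uniform in $m$, so consider the sets
$$
F_n=\{m\in I_0:\ \chi_L(m)\ge0\ \text{for all }L\ge n\}.
$$
They are closed, because each $\chi_L$ is continuous, and by (9) they cover $I_0$. By Baire's theorem, one of them contains an interval $I$ of positive length. Fatou's lemma applies on $I$, and (4) gives
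$$
+\infty=\int_I dm\,\varphi\,\liminf_{L\to\infty}\chi_L\ \le\ \liminf_{L\to\infty}\int_I dm\,\varphi\,\chi_L\ \le\ K .
$$
This contradiction proves (8).

The mechanism has a simple reading. Along the massless line the change in bare mass is compensated by a change in $\beta$. The coupling $\beta$ only reweights gauge configurations, so it can cancel the disconnected fluctuations of the condensate, but not the connected term $\chi_S$. If $\gamma\ge1$, this term would give the free energy an infinite curvature at every point of the line.

### Other discretisations

The proof above does not apply when a lattice symmetry fixes $m_c=0$. For that case we derive an inequality between scaling dimensions of the fixed point itself. Take $N_f\ge2$ and, as in the bootstrap studies, $R$ complex. We make the usual assumption that the fixed point describes the long-distance limit of the theory with a chirally symmetric regulator.

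We use the massless overlap operator $D$ (Neuberger 1998; Lüscher 1998), which satisfies
$$
\gamma_5D+D\gamma_5=D\gamma_5D,\qquad \gamma_5D\gamma_5=D^\dagger,\qquad \det D\ge0 .
$$
The propagator from $\bar\psi$ to $\hat\psi=(1-D/2)\psi$ is $G=D^{-1}-\frac12$. It anticommutes with $\gamma_5$ and is anti-Hermitian. With $P_{L,R}$ the chiral projectors, define
$$
\Phi_{ij}=\bar\psi_iP_L\hat\psi_j,\qquad \bar\Phi_{ij}=\bar\psi_jP_R\hat\psi_i,\qquad
O=\Phi_{11}\Phi_{22}-\Phi_{12}\Phi_{21},
$$
and let $\bar O$ be the same expression in $\bar\Phi$. The operator $O$ is a component of the representation of ${\rm SU}(N_f)_L\times{\rm SU}(N_f)_R$ that is two-index antisymmetric in each factor.

Let $h=P_LG(x,0)P_R$, so that $P_RG(0,x)P_L=-h^\dagger$, and let $W=hh^\dagger\ge0$. Contractions within $O$ or within $\bar O$ vanish, since $P_LGP_L=P_RGP_R=0$. In a fixed gauge field, the remaining contractions are as follows.

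- The product $\Phi_{ij}(x)\bar\Phi_{ij}(0)$, with no sum on the indices, gives ${\rm tr}\,W$.
- Each of the two diagonal terms of $O(x)\bar O(0)$ consists of two loops and gives $({\rm tr}\,W)^2$.
- Each of the two cross terms is a single loop, equal to $-{\rm tr}\,W^2$, and enters with a minus sign.

Averaging with the positive measure and using the Cauchy–Schwarz inequality,
$$
\langle O(x)\bar O(0)\rangle=2\big\langle({\rm tr}\,W)^2+{\rm tr}\,W^2\big\rangle\ \ge\ 2\langle{\rm tr}\,W\rangle^2=2\,\langle\Phi_{12}(x)\bar\Phi_{12}(0)\rangle^2 . \tag{10}
$$

Zero modes do not affect the inequality between the two correlators. Sectors of non-zero index drop out, because both correlators have zero axial charge. An accidental pair of zero modes $\phi_L,\phi_R$ can contribute only to $\langle O\bar O\rangle$, and only for $N_f=2$. Its contribution is a non-negative multiple of $|\phi_L(x)|^4|\phi_R(0)|^4$.

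At large distance, (10) implies that the leading operator in $O$ has dimension
$$
\Delta_O\le2\Delta=6-2\gamma . \tag{11}
$$
Large-$N$ factorisation at fixed $N_f$ turns (11) into an equality, so it cannot be improved uniformly in $N$.

If $\gamma>1$, then $\Delta_O<4$. By the unitarity bounds (Mack 1977), a hypercubic scalar of dimension below four is a Lorentz scalar, so the fixed point has a relevant scalar in this representation. The multiplet contains the components
$$
({\rm tr}\,\Phi)^2-{\rm tr}\,\Phi^2+{\rm h.c.},\qquad
\sum_\nu\Big[({\rm tr}\,\xi_\nu\Phi)^2-{\rm tr}\,(\xi_\nu\Phi\,\xi_\nu\Phi)\Big]+{\rm h.c.},
$$
where the traces are over flavour and, for $N_f$ a multiple of four, the $\xi_\nu$ are taste matrices. The first is allowed by the symmetries of Wilson and domain wall fermions. The second is allowed by those of staggered fermions (Lee & Sharpe 1999). Hence *a fixed point with no relevant four-fermion operator allowed by one of these discretisations has $\gamma\le1$.*

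This is the assumption under which Nakayama (2016) obtained $\gamma<1.31$. Iha *et al.* (2016) obtained $\gamma\le1.29$ from the symmetric flavour channel and $\gamma\le1.59$ from the antisymmetric one. The latter channel is contained in our multiplet, so (11) lowers $1.59$ to $1$.

## Conclusions

We have shown that an IR conformal theory of Wilson fermions, with an even number of flavours or a real representation, has $\gamma<1$. The failure of Minimal Walking Technicolour to reach $\gamma\ge1$ is thus a consequence of its conformality, and does not depend on the accuracy of a fit. The same holds for two flavours in the symmetric representation at every $N$: the anomalous dimension may grow with $N$, but it stays below one as long as the Wilson theory is conformal.

The bound also sharpens the distinction between the conformal and confining scenarios. Since $1/(1+\gamma)>1/2$, the pseudoscalar mass obeys $M_{PS}^2/m_q\to0$ in every such conformal theory. With spontaneous chiral symmetry breaking, this ratio tends to a non-zero constant. A fixed point with $\gamma=1$, which would imitate that behaviour, is excluded.

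The results have three limitations. First, the inequalities (4) and (10) are unconditional, but (8) assumes conformality as stated in (i)–(iv), which we have not proved for any particular theory. Second, the constant $K$ is large, so (4) does not exclude an effective exponent above one over a finite range of scales in a nearly conformal theory.

Third, a continuum fixed point with $\gamma>1$ remains possible if exact chiral symmetry protects it from the operator $O$. The two-dimensional analogue does occur. The massless multi-flavour Schwinger model has $\Delta=1-1/N_f$, which is below $d/2$, and $\Delta_O=2-4/N_f$ (Gepner 1985). These values satisfy $\Delta_O\le2\Delta$, and $O$ is relevant there. Whether four-dimensional theories of this kind exist is open. If they do, no massless line of Wilson fermions satisfying (i)–(iv) flows to them.
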